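# ONE-SIDED LOCAL RADEMACHER COMPLEXITIES

Claude

*Autonomous unpublished manuscript*

We determine, for each individual function class and distribution, the best remainder in the error bound of Bartlett, Bousquet and Mendelson. It is the fixed point of a local Rademacher average in which every function may be replaced by a smaller one, at the price of the difference of their expectations. This fixed point is at most the classical complexity term and can be smaller by a factor of order $n$. We prove that it is optimal, up to a factor $1+\varepsilon$ in the constants, a constant factor in the sample size and the usual term of order $1/n$. The main step is a characterization of the expected one-sided supremum of an empirical process, valid for arbitrary classes of integrable functions.

**1. Introduction.** An error bound for a learning algorithm has to exclude one event: that some function looks much better on the sample than it is. A function that looks worse than it is does no harm. Rademacher averages do not distinguish between these two events. This paper identifies what is lost as a result, and shows that a simple modification recovers it.

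Let $X_1,X_2,\ldots$ be independent with law $P$ on $\mathcal X$, and let $\sigma_1,\sigma_2,\ldots$ be independent random signs. Classes are countable and consist of integrable functions. Write

$$P_nf=\frac1n\sum_{i=1}^nf(X_i),\qquad R_nf=\frac1n\sum_{i=1}^n\sigma_if(X_i),\qquad D_n(\mathcal F)=\mathbb E\sup_{f\in\mathcal F}(Pf-P_nf).$$

We put $v^\pm=\max(\pm v,0)$. The letter $C$ denotes universal constants.

Bartlett, Bousquet and Mendelson ([1], Theorem 3.3) consider classes whose range has length $b$ and which satisfy $\mathsf{Var}[f]\le BPf$. They prove that for $K>1$, with probability at least $1-e^{-x}$,

$$\forall f\in\mathcal F\qquad Pf-P_nf\le \frac{Pf}{K}+r,\tag{1.1}$$

that is, $Pf\le\frac K{K-1}(P_nf+r)$. Their remainder $r$ is of order $Kr^*/B+(b+BK)x/n$, where $r^*$ is the fixed point of a sub-root bound on the local Rademacher averages.

This result has been refined in several ways. Koltchinskii [10] dispensed with the sub-root property. Liang, Rakhlin and Sridharan [13] localized by means of an offset, and Kanade, Rebeschini and Vaškevičius [9] proved exponential tail bounds for that approach. Zhivotovskiy and Hanneke [22] sharpened the logarithmic factors for VC classes. Mendelson's small-ball method [15] handles heavy tails by passing to smaller functions before symmetrizing. None of these works gives a complexity that matches the best $r$ in (1.1) for every class. Bartlett and Mendelson [2] bound the error directly by localized versions of $D_n$, and show that it can be of order $1/n$ when the local Rademacher bounds are of order one. This leaves the question of what determines $D_n$.

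A qualitative answer is due to Vapnik and Chervonenkis [21]. For a bounded class, one-sided uniform convergence holds if and only if the class can be approximated from below, in $L_1(P)$, by classes of arbitrarily small entropy per observation. Quantitative characterizations are known, up to universal constants, for symmetrized suprema (Bednorz and Latała [4], Bednorz and Martynek [5], Talagrand [20]) and for positive processes (Park and Pham [17]). These do not describe $D_n$, which can vanish while the symmetrized supremum stays of order one.

Our first result (Theorem 2.1) shows that approximation from below, followed by symmetrization, computes $D_n$ for every class. The loss is a factor $1+\varepsilon$ in the value and a constant factor in the sample size. Our main result (Theorem 3.1) is the local version: an error bound of the form (1.1), together with a converse for every class and every $K>1$. In both theorems the upper bound on the error uses familiar arguments. The contribution is the converse.

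Section 2 defines the complexity and Section 3 gives the error bounds. Section 4 proves the decomposition on which the converse rests. Standard tools and the passage from Poisson to ordinary samples are in the Appendix.

**2. Preliminary results.** The *one-sided Rademacher average* of $\mathcal F$ is

$$\Lambda_n(\mathcal F)=\inf\ \mathbb E\sup_{f\in\mathcal F}\big[\,2R_n(g_f-c_f)+P(f-g_f)\big].$$

The infimum is over all choices of integrable functions $g_f\le f$ and constants $c_f$. The choice $g_f=f$, $c_f=0$ gives twice the usual Rademacher average.

THEOREM 2.1. *For each $\varepsilon\in(0,1]$ there is a constant $C_\varepsilon$ such that for every $P$, every class $\mathcal F$, every $n\ge1$ and every $m\ge C_\varepsilon n$,*

$$D_m(\mathcal F)\le\Lambda_m(\mathcal F)\le(1+\varepsilon)D_n(\mathcal F).$$

*In particular, $D_n(\mathcal F)\le\Lambda_n(\mathcal F)\le CD_n(\mathcal F)$ for all $n$.*

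For the first inequality, $P_m(f-g_f)\ge0$ gives

$$Pf-P_mf\le(P-P_m)(g_f-c_f)+P(f-g_f),$$

and one symmetrizes. The second inequality is proved in Section 4 and Appendix A.2. The last assertion follows because Jensen's inequality gives $\Lambda_n\le q\Lambda_{qn}$ for every integer $q\ge1$. Note also that $\lim\Lambda_n=\lim D_n$, which extends the criterion of [21], in the form of convergence in mean, to unbounded classes.

REMARK 2.2. The factor $1+\varepsilon$ requires a larger sample. Let $\mathcal F=\{f,-f\}$, where $|f|=1$ and $Pf=0$. Let $s$ be the sign of $R_nf$, with ties broken at random, and put $\kappa=P(sf-g_{sf})$. Given $s$ and the products $\sigma_if(X_i)$, the mean of $R_n(g_{sf}-c_{sf})$ is $R_nf\cdot P(fg_{sf})\ge|R_nf|(1-\kappa)$. The supremum in $\Lambda_n$ therefore has mean at least $2D_n(1-\mathbb E\kappa)+\mathbb E\kappa$. Hence $\Lambda_n=2D_n$ for $n\ge4$.

**3. Error bounds with one-sided local complexity.**

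3.1. *Error bounds.* Suppose that $Pf\ge0$ on $\mathcal F$. For $K,r>0$ set

$$\mathcal F_{K,r}=\{0\}\cup\Big\{\frac{rf}{r+Pf/K}:f\in\mathcal F\Big\},\qquad \rho_n(K)=\inf\{r>0:\Lambda_n(\mathcal F_{K,r})\le r\}.$$

The class $\mathcal F_{K,r}$ is a localized part of the star-hull of $\mathcal F$ around $0$.

THEOREM 3.1. *Let $b,B>0$, and assume that $Pf-f\le b$ and $\mathsf{Var}[f]\le BPf$ for all $f\in\mathcal F$. Let $K>0$ and $\varepsilon\in(0,1]$.*

1. *For every $x>0$, with probability at least $1-e^{-x}$,*

$$\forall f\in\mathcal F\qquad Pf-P_nf\le(1+\varepsilon)\Big(\frac{Pf}K+\max\Big\{\rho_n(K),\frac{(8b+BK)x}{\varepsilon^2n}\Big\}\Big).$$

2. *Conversely, let $r$ be any number for which (1.1) holds with probability at least $1/2$. Then for every $m\ge C_{\varepsilon/3}\,n$,*

$$\rho_m\Big(\frac K{1+\varepsilon}\Big)\le(1+\varepsilon)\max\Big\{r,\frac{C(b+BK)}{\varepsilon^2n}\Big\}.$$

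Thus any true bound of the form (1.1), however it was obtained, is recovered by part 1 from $C_{\varepsilon/3}\,n$ observations. The only losses are a factor $(1+\varepsilon)^2$ and a term of order $1/n$.

No upper bound on the functions is needed. For example, nonnegative losses with $Pf^2\le BPf$ satisfy the hypotheses with $b=B$. The deviations $P_nf-Pf$ are treated in the same way, using $-\mathcal F_{K,r}$ and the hypothesis $f-Pf\le b$.

3.1.1. *Comparison with $r^*$.* The second part of Theorem 3.3 in [1] assumes a functional $T$ with $T(f)\le BPf$ and $T(\alpha f)\le\alpha^2T(f)$ for $\alpha\in[0,1]$. It also assumes a sub-root function $\psi$, with fixed point $r^*$, such that

$$\psi(s)\ge B\,\mathbb E\sup\{R_nf:f\in\mathrm{star}(\mathcal F,0),\ T(f)\le s\}\qquad(s\ge r^*).$$

Every member of $\mathcal F_{K,r}$ has $T\le BKr/4$. Put $\bar K=\max(K,2)$ and $r=\bar Kr^*/B$. Then $\Lambda_n(\mathcal F_{K,r})\le(2/B)\psi(\bar K^2r^*/4)\le r$, so

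$$\rho_n(K)\le\max(K,2)\,r^*/B.$$

For $K\ge2$, part 1 therefore replaces the term $6Kr^*/B$ of [1] by $(1+\varepsilon)^2Kr^*/B$.

The gain can be much larger. In the spirit of [2], let $P$ be uniform on $[0,1]$, and let $\mathcal F$ consist of the indicators of finite unions of dyadic intervals of total length at most $1/n$. Every local Rademacher average at a positive radius equals $1/2$, so $r^*/B\ge1/2$. The minorants $g_f=0$ give $\rho_n(K)\le1/n$.

3.1.2. *Limitations.* Like $r^*$, the quantity $\rho_n$ depends on $P$. We do not give an empirical counterpart; see [3] for obstructions to estimates based only on the values of the class on the sample. Our constant $C_\varepsilon$ is large, and we have not determined its true order.

3.2. *Proofs.*

PROOF OF THEOREM 3.1. Let

$$Z_r=\sup_{f\in\mathcal F\cup\{0\}}\frac{Pf-P_nf}{r+Pf/K}.$$

This variable is nonnegative and nonincreasing in $r$, and $r\,\mathbb EZ_r=D_n(\mathcal F_{K,r})$. The functions $(Pf-f)/(r+Pf/K)$ are centered, are at most $b/r$, and have variance at most $BK/(4r)$. By Theorem A.1, with probability at least $1-e^{-x}$,

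$$Z_r\le\mathbb EZ_r+\sqrt{\frac{x(BK+8b\,\mathbb EZ_r)}{2rn}}+\frac{bx}{3rn}.\tag{3.1}$$

Suppose that $r$ exceeds the maximum in part 1. Then $\mathbb EZ_r\le1$, by monotonicity and the first inequality of Theorem 2.1. So (3.1) gives $Z_r\le1+\varepsilon/\sqrt2+\varepsilon^2/24\le1+\varepsilon$. Letting $r$ decrease to the maximum proves part 1.

For part 2, replace $r$ by the maximum appearing there. Since $\Pr(Z_r\le1)\ge1/2$,

$$\mathbb EZ_r\le1+2\,\mathbb E(\mathbb EZ_r-Z_r)^+=1+2\,\mathbb E(Z_r-\mathbb EZ_r)^+.$$

By integration, the last expectation is at most the sum of the last two terms of (3.1) at $x=1$. For $C$ large this yields $\mathbb EZ_r\le1+\varepsilon/3$. Theorem 2.1 now gives $\Lambda_m(\mathcal F_{K,r})\le(1+\varepsilon/3)^2r\le(1+\varepsilon)r$. It remains to note that $\mathcal F_{K,r}=\mathcal F_{K/(1+\varepsilon),(1+\varepsilon)r}$. □

**4. A decomposition for Poisson samples.** In this section $\mathcal X$ and $\Theta$ are finite, $\Theta$ is ordered, and $\theta$ is a random element of $\Theta$ with a fixed law of full support. For a family $h=(h_u)_{u\in\Theta}$ of functions on $\mathcal X$, put $\langle h\rangle=\mathbb EPh_\theta$. Let $\Pi_k$ be a Poisson process of intensity $kP$, and let $\Pi_kf$ be the sum of $f$ over its points. Define

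$$W_k(h)=\sup\mathbb E\big(\Pi_kh_\theta/k-Ph_\theta\big),\qquad S_k(h)=W_k(h)+W_k(-h),$$

where the supremum is over all couplings of $\theta$ and $\Pi_k$. Both functionals are nonnegative and sublinear in $h$. By thinning, they are nonincreasing in $k$. By Kantorovich duality there is a function $a:\Theta\to\mathbb R$, which we call a *potential* for $(h,k)$, such that

$$\mathbb E\max_u\big(\Pi_kh_u-a(u)\big)+\mathbb Ea(\theta)=k\big(W_k(h)+\langle h\rangle\big).$$

4.1. *Results.* The sign is now reversed: $\varphi$ will stand for $Pf-f$, and we look for majorants.

PROPOSITION 4.1. *For $\varepsilon\in(0,1/10]$ there is $C'_\varepsilon\ge1$ with the following property. If $n\ge1$, $W_n(\varphi)\le1$ and $m\ge C'_\varepsilon n$, then $\varphi=g+h$, where*

$$S_m(g)\le2\varepsilon,\qquad\langle h^-\rangle+W_m(h^+)+\langle h^+\rangle\le1+C\varepsilon.$$

4.1.1. *Proof techniques.* We observe noisy values of $\varphi_\theta$ and integrate the error of an estimator over the noise level. This idea is due to Liu and Zadik [14], who used it to reprove the Bernoulli theorem. We also follow them in fixing the law of the index and applying a minimax theorem at the end.

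Lemma 4.2 is an asymmetric version of their area identity, and Lemma 4.4 is an analogue of the decompositions in [5, 14]. Lemma 4.3 is an information bound of the type introduced in [18]. Lemma 4.5 adapts the minimal fragments of [17] and the thresholds of [6].

These lemmas lose universal constants. To reach $1+\varepsilon$, we apply Lemma 4.2 a second time, with very heavy-tailed noise and with additional observations taken from a sample coupled to $\theta$. A conditioning argument related to that of Montanari [16] shows that the locations of these observations are of little help at fresh points.

4.2. *Proofs.* Let $(F_u)$ be functions on a set $\mathcal Z$ and let $a:\Theta\to\mathbb R$. For a finite collection $o$ of pairs $(z,y)\in\mathcal Z\times\mathbb R$, let $\hat u(o)$ be the first maximizer of the score

$$\sum_{(z,y)\in o}\min\{F_u(z)-y,0\}-a(u).$$

Let $A(o;z,y)$ be the indicator that $F_{\hat u(o')}(z)\ge y$, where $o'$ is $o$ with $(z,y)$ added.

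LEMMA 4.2. *Fix $\theta$ and finitely many pairs $(z_i,U_i)$. Put $y_i^t=F_\theta(z_i)-tU_i$ and $A_i^t=A(\{(z_j,y^t_j)\}_{j\ne i};z_i,y_i^t)$. Then*

$$\int_0^\infty\sum_i\big[U_i^-A_i^t+U_i^+(1-A_i^t)\big]dt\le\max_u\Big[\sum_{U_i<0}(F_u-F_\theta)(z_i)-a(u)\Big]+a(\theta).$$

PROOF. Let

$$M(t)=\max_u\Big\{\sum_i\big[\min\{F_u(z_i)-y_i^t,0\}-\min\{tU_i,0\}\big]-a(u)\Big\}+a(\theta).$$

Taking $u=\theta$ shows that $M(0)\ge0$. The $i$th summand is at most $(F_u-F_\theta)(z_i)\mathbf 1_{\{U_i<0\}}$, so $M(t)$ never exceeds the right-hand side of the lemma. Finally, $M$ is continuous and piecewise linear. Except at finitely many $t$, its derivative is that of the maximizing term, and this derivative is the integrand. □

LEMMA 4.3. *Let $G:\mathcal X\to[-1,1]$ be a random function, defined jointly with $\theta$, and let $\bar G_u=\mathbb E[G\mid\theta=u]$. For $k\ge n$,*

$$S_k(\bar G)\le2\sqrt{n/k}\,\big(I(\theta;G)/n+\mathbb EPG^2\big).$$

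PROOF. Given a coupling, take $G$ and $\Pi_k$ conditionally independent given $\theta$, so that $I(G;\Pi_k)\le I(\theta;G)$. For fixed $G$ and $|s|\le1$,

$$\log\mathbb Ee^{s(\Pi_kG-kPG)}=kP(e^{sG}-1-sG)\le ks^2PG^2.$$

Apply (A.1) with $s=\pm\sqrt{n/k}$. □

A *mark density* is a smooth positive function $p$ on $\mathbb R$ with $\int_{-\infty}^0p=1$ that equals a multiple of $|v|^{-1-\alpha}$ on each of $(-\infty,-1]$ and $[1,\infty)$, for some $\alpha>0$. Write $|p|=\int p$ and $d(s)=\min(s^2,|s|^{1/2})$. Then

$$\int p(v)\log\frac{p(v)}{p(v+s)}\,dv\le C_p\,d(s).\tag{4.1}$$

For $|s|\le1$, this holds because $(\log p)''$ is bounded and $\int p'=0$. For $|s|>1$, it holds because $\log p(v)=-(1+\alpha)\log(1+|v|)+O(1)$. We also set

$$\kappa_t(v,y)=\frac{|y-v|}{t^2}\,p\Big(\frac{v-y}t\Big).$$

Under the substitution $y=v-tU$, the measure $|U|p(U)\,dU$ becomes $\kappa_t(v,y)\,dy$.

LEMMA 4.4. *There is a universal $L\ge1$ such that, if $W_n(\varphi)\le1$, some family $g$ satisfies $\langle|\varphi-g|\rangle\le L$ and $S_k(g)\le L\sqrt{n/k}$ for all $k\ge n$.*

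PROOF. Fix a mark density with $\alpha=1/2$. Let $(z_i,U_i)$ be a Poisson process of intensity $nP\otimes p(v)dv$, independent of $\theta$, and let $O_t=\{(z_i,\varphi_\theta(z_i)-tU_i)\}$. Given $O_t$, let $\theta_t$ be an independent sample from the conditional law of $\theta$. Put

$$\delta(t)=\mathbb EPd\big((\varphi_\theta-\varphi_{\theta_t})/t\big),\qquad I(t)=I(\theta;O_t).$$

Apply Lemma 4.2 with $F=\varphi$ and a potential for $(\varphi,n)$. The points with negative marks form a copy of $\Pi_n$, so the right-hand side has mean $nW_n(\varphi)$. With $A=A(O_t;\cdot,y)$, the Mecke formula gives

$$\iint\mathbb EP\Big[\kappa_t(\varphi_\theta,y)\big(A\mathbf 1_{\{\varphi_\theta<y\}}+(1-A)\mathbf 1_{\{\varphi_\theta>y\}}\big)\Big]dy\,dt\le1.$$

In the term containing $1-A$ we may replace $\theta$ by $\theta_t$. Suppose that $\varphi_{\theta_t}(z)-\varphi_\theta(z)=t\Delta>0$. For $y$ in the middle third of the interval between these two values, both kernels are at least $\min(\Delta,\Delta^{-1/2})/(Ct)$. Whatever $A$ is, these $y$ contribute at least $d(\Delta)/C$. By symmetry, $\int_0^\infty\delta(t)\,dt\le C$. Averaging over $s\in[1,2]$, we find a grid $t_j=2^js$, $j\in\mathbb Z$, with $\sum_jt_j\delta(t_j)\le C$.

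Let $O'$ be a copy of $O_{t/2}$ that is conditionally independent of $O_t$ given $\theta$. By convexity of relative entropy, $I(\theta;O'\mid O_t)$ is at most the expected relative entropy between the laws of $O'$ under the indices $\theta$ and $\theta_t$. By (4.1),

$$I(t/2)\le I(t)+I(\theta;O'\mid O_t)\le I(t)+Cn\delta(t).$$

Also $I(t)\to0$ as $t\to\infty$, again by (4.1). Therefore $I(t_j)\le Cn\sum_{i>j}\delta(t_i)$, and $\sum_jt_jI(t_j)\le Cn$.

Take the pairs $(O_{t_j},\theta_{t_j})$ conditionally independent given $\theta$. For $j<J$ let $\xi_j=\varphi_{\theta_{t_j}}$, and let $\xi_J=\varphi_{\theta'}$ with $\theta'$ an independent copy of $\theta$. Put $\delta_j=\mathbb EPd((\varphi_\theta-\xi_j)/t_j)$. Choose $J$ so large that $t_J\ge6\max|\varphi|$ and $t_J\delta_J\le1$. Let $G_j$ be $(\xi_j-\xi_{j+1})/t_j$ truncated to $[-1,1]$, and define

$$\xi=\xi_J+\sum_{j<J}t_jG_j,\qquad g_u=\mathbb E[\xi\mid\theta=u].$$

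We have $I(\theta;G_j)\le I(t_j)+I(t_{j+1})$ and $\mathbb EPG_j^2\le C(\delta_j+\delta_{j+1})$. The term $\xi_J$ contributes to $g_u$ a function that does not depend on $u$. Lemma 4.3 thus gives the bound on $S_k(g)$.

At a given point, let $j$ be the largest index with $|\varphi_\theta-\xi_j|>t_j/3$. No truncation occurs above $j$, so $|\varphi_\theta-\xi|\le t_{j+1}/3+2t_j\le3t_j$. If there is no such index, then $\xi=\varphi_\theta$. Since $d(s)\ge1/9$ for $|s|\ge1/3$, we obtain $\langle|\varphi-g|\rangle\le27\sum_{j<J}t_j\delta_j\le C$. □

LEMMA 4.5. *For every family $h$ and every $k$,*

$$W_k(h^+)+\langle h^+\rangle\le16W_k(h)+8\langle h^+\rangle.$$

PROOF. Let $\Pi^*$ be a copy of $\Pi_k$ coupled with $\theta$, and let $Q$ retain each of its points independently with probability $1/4$. Let $\Pi$ be a copy of $\Pi_k$ independent of all these, and let $a$ be a potential for $(h,k)$. For a finite configuration $Z$ put

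$$\Psi_t(Z)=\max_u\Big[\sum_{z\in Z}\big(h_u(z)-\tfrac12(h_u(z)-t)^+\big)-a(u)\Big].$$

Let $J_t(Z)$ consist of the points of $Z$ at which $h_u\ge t$, where $u$ is the first maximizer. Then $\partial_t\Psi_t(Z)=|J_t(Z)|/2$ for almost every $t$. Define

$$M(t)=\max_{T\subseteq Q}\big[\Psi_t(\Pi+T)-t|T|\big].$$

A maximizing $T$ is contained in $J=J_t(\Pi+T)$, since removing a point outside $J$ would increase the value. Moreover, $-M'(t)=|T|-|J|/2$ for almost every $t$. We sum over all candidates for $T$ and use (A.2). With $j=|J_t(\Pi)|$,

$$-\mathbb EM'(t)\le\mathbb E\sum_{T\subseteq J_t(\Pi)}4^{-|T|}\big(|T|-j/2\big)^+\le\mathbb E\big[2^j4^{-j/2}j/2\big]=\mathbb E\,\partial_t\Psi_t(\Pi).$$

For large $t$, both $M(t)$ and $\Psi_t(\Pi)$ equal $\max_u(\Pi h_u-a(u))$. Integration gives

$$\mathbb EM(0)+\mathbb E\Psi_0(\Pi)+2\mathbb Ea(\theta)\le2k\big(W_k(h)+\langle h\rangle\big).$$

On the left take $u=\theta$, and let $T$ consist of the points of $Q$ where $h_\theta>0$. This bounds the left-hand side from below by $2k\langle h\rangle-k\langle h^+\rangle+\mathbb E\Pi^*h_\theta^+/8$. Rearrange and take the supremum over couplings. □

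PROOF OF PROPOSITION 4.1. Put $\lambda=1/\varepsilon$, $\beta=2L\lambda/\varepsilon$ and $\Gamma=20L\lambda$, and define the sublinear functional $\mathcal L(h)=\langle h^-+\lambda h^+\rangle$. A number $R\ge1$, depending only on $\varepsilon$, will be fixed in Step 4. Constants denoted by $c_\varepsilon$ depend on $\varepsilon$ but not on $R$.

*Step 1: choice of $g$.* The function $\Phi(k)=\inf_g[\mathcal L(\varphi-g)+\beta S_k(g)]$ is nonnegative and nonincreasing. By Lemma 4.4, $\Phi(k_0)\le2L\lambda$ for $k_0=(2L/\varepsilon)^2n$. Hence some $k=R^ik_0$ with $0\le i\le2L\lambda/\varepsilon$ satisfies $\Phi(k)\le\Phi(Rk)+\varepsilon$.

Let $g$ attain $\Phi(k)$ within $\varepsilon$, and let $h=\varphi-g$. Then $S_k(g)\le2\varepsilon$, so $W_k(h)\le1+2\varepsilon$. Using Lemma 4.5, we also have

$$\langle|h|\rangle\le\Gamma,\qquad W_k(h^+)+\langle h^+\rangle\le\Gamma.$$

Testing $\Phi(Rk)$ with $g+g'$ shows that for every family $g'$,

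$$\mathcal L(h)\le\mathcal L(h-g')+\beta S_{Rk}(g')+2\varepsilon.\tag{4.2}$$

Since $k\le R^{2L\lambda/\varepsilon}k_0$, the choice of $C'_\varepsilon$ lets us make $m/k$ as large as we need in terms of $\varepsilon$. Fix any coupling of $\theta$ with a copy $\Pi^*$ of $\Pi_m$, and put $H=\mathbb E\Pi^*h_\theta^+/m$, so that $H\le\Gamma$. We must show that $\langle h^-\rangle+H\le1+C\varepsilon$.

*Step 2: a prediction at each level.* Let $\gamma=\varepsilon/\Gamma$, $N=k/\gamma$ and $\eta=\varepsilon/(16\lambda\Gamma)$. Choose $\alpha>0$ with $\eta^{2\alpha}\ge1-\varepsilon$, and then $\eta'\in(0,\eta)$ with $(\eta')^\alpha\le\varepsilon$. Fix a mark density with

$$p(v)=(1-\varepsilon)\alpha|v|^{-1-\alpha}\quad(v\le-1),\qquad p(v)=(\lambda/\gamma)\alpha v^{-1-\alpha}\quad(v\ge1).$$

We use marked points of two types.

- The *fresh* points form an independent Poisson process of intensity $NP\otimes p(v)dv$. On them $F_u=h_u$.
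- Each point of $\Pi^*$ is independently *planted*, with a mark in $dv$, with probability $(k/m)p(v)dv$. On planted points $F_u=h_u^+$.

The unplanted points of $\Pi^*$ form a Poisson process $\Pi'$ of intensity $m'P$, where $m'=m-k|p|\ge m/2$. Put $P'=\Pi'/m'$ and note that $\mathbb EP'h^+_\theta=H$.

The data $O_t$ consist of the type, the location $z$ and the label $F_\theta(z)-tU$ of each fresh or planted point. Let $a$ be the sum of potentials for $(h,N)$ and $(h^+,k)$. Write $A_{t,y}(z)$ and $A^*_{t,y}(z)$ for $A(O_t;z,y)$ when the added point $z$ is fresh and planted, respectively.

For $y>0$ we have $A^*_{t,y}\le A_{t,y}$. Indeed, changing the added point from planted to fresh lowers the score of $u$ by $h_u^-(z)$. A first maximizer with $h_u^+(z)\ge y$ therefore remains the first maximizer.

Now take expectations in Lemma 4.2. The fresh and planted points with negative marks are copies of $\Pi_N$ and $\Pi_k$, so the right-hand side has mean at most $NW_N(h)+k\Gamma\le N(1+3\varepsilon)$. On the left, use the Mecke formula for the fresh points. For the planted points, condition on $(\theta,\Pi^*)$. The expected sum over planted points equals $k/m'$ times the expected sum over $\Pi'$, where each point of $\Pi'$ is added to the full data and its mark is integrated against $p$. After discarding some nonnegative terms, we get

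$$\begin{aligned}\mathbb E\iint\Big\{&P\big[\kappa_t(h_\theta,y)\big(A_{t,y}\mathbf 1_{\{h_\theta<y\}}+(1-A_{t,y})\mathbf 1_{\{h_\theta>y\}}\big)\big]\\&+\gamma\mathbf 1_{\{y>0\}}P'\big[\kappa_t(h_\theta,y)(1-A^*_{t,y})\mathbf 1_{\{h_\theta>y\}}\big]\Big\}\,dy\,dt\le1+3\varepsilon.\end{aligned}\tag{4.3}$$

Call $(v,y)$ *regular* if $\eta|y|\le|y-v|\le|y|/\eta$. For such a pair, and for $t=s|y|$ with $s\in[\eta',\eta]$,

$$\kappa_t(v,y)\,dt\ge\eta^\alpha\alpha s^{\alpha-1}ds\times\begin{cases}1-\varepsilon,&v<y,\\ \lambda/\gamma,&v>y.\end{cases}$$

The measure $\eta^\alpha\alpha s^{\alpha-1}ds$ on $[\eta',\eta]$ has mass at least $1-2\varepsilon$. For each $v$, the nonregular $y$ have Lebesgue measure at most $8\eta|v|$.

For a given $s$, write $A_y$ and $A_y^*$ for the indicators at $t=s|y|$, and set

$$e(y)=\mathbb EP\big[A_y\mathbf 1_{\{h_\theta<y\}}+\lambda(1-A_y)\mathbf 1_{\{h_\theta>y\}}\big],\qquad e^*(y)=\mathbb EP'\big[(1-A_y^*)\mathbf 1_{\{h_\theta>y\}}\big].$$

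Restrict (4.3) to regular pairs and choose $s\in[\eta',\eta]$ at least as good as the average. Restoring the nonregular pairs costs at most $8\eta\lambda(\langle|h|\rangle+H)\le\varepsilon$. Thus, for this $s$,

$$\int_{\mathbb R}e(y)\,dy+\lambda\int_0^\infty e^*(y)\,dy\le1+C\varepsilon.\tag{4.4}$$

Let $I_y$ be the conditional mutual information between $\theta$ and the labels of $O_{s|y|}$, given the types and locations. Compare the labels with those that $F=0$ would produce. By (4.1),

$$I_y\le c_\varepsilon N\,\mathbb E\Big[Pd\Big(\frac{h_\theta}{s|y|}\Big)+P'd\Big(\frac{h_\theta^+}{s|y|}\Big)\Big].$$

Since $\int_{\mathbb R}d(v/(s|y|))\,dy=6|v|/s$, it follows that

$$\int_{\mathbb R}I_y\,dy\le c_\varepsilon N.\tag{4.5}$$

*Step 3: the bound on $H$.* The process $\Pi'$ is independent of the types and locations in the data, so $I(\Pi';O_{s|y|})\le I_y$. Apply (A.1) to $\varepsilon\Pi'A_y^*-m'(e^\varepsilon-1)PA_y^*$. For $y>0$ this gives

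$$\mathbb EP'A_y^*\le(1+\varepsilon)\,\mathbb EPA_y+\frac{I_y}{\varepsilon m'}.$$

Moreover,

$$\mathbb EP'\mathbf 1_{\{h_\theta>y\}}\le e^*(y)+\mathbb EP'A_y^*,\qquad\mathbb EPA_y\le e(y)+\mathbb EP\mathbf 1_{\{h_\theta\ge y\}}.$$

Integrate over $y>0$. By (4.5), when $m/k$ is large enough,

$$H\le\int_0^\infty e^*+(1+\varepsilon)\Big(\int_0^\infty e+\langle h^+\rangle\Big)+\varepsilon.\tag{4.6}$$

*Step 4: the bounds on $\langle h^-\rangle$ and $\langle h^+\rangle$.* Define a family of indicators $\chi_y$ and two costs as follows:

- for $y>0$, $\chi_y=\mathbf 1_{\{h>y\}}$ and $(w_1,w_2)=(\lambda,1)$;
- for $y<0$, $\chi_y=\mathbf 1_{\{h<y\}}$ and $(w_1,w_2)=(1,\lambda)$.

Put $q_y=\langle\chi_y\rangle$, so that $\int q_y\,dy=\langle|h|\rangle\le\Gamma$. Fix $y$, and abbreviate $\chi=\chi_{y,\theta}$ and $O=O_{s|y|}$. Except for finitely many $y$, $e(y)$ is the risk

$$\mathbb EP\big[w_1\chi(1-E)+w_2(1-\chi)E\big]$$

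of a $\{0,1\}$-valued prediction $E$ based on $O$, namely $A_y$ or $1-A_y$. We construct a prediction that is almost as good and to which Lemma 4.3 applies.

Given $\theta$, and independently of everything else, draw $N'$ independent pairs $\zeta_j=(z_j,\omega_j)$. Here $z_j$ has law $P$, and $\omega_j$ is a Bernoulli variable with mean $(2+\chi(z_j))/4$. Comparison with fair bits gives $I(\theta;\zeta)\le N'q_y$.

By random coloring, $\Pi^*$ contains $\ell=\lfloor m/(k|p|)\rfloor$ independent processes, each of which has the same joint law with $\zeta$ as the planted locations. Mutual information is superadditive over independent variables. So the planted locations carry information at most $I(\theta;\zeta)/\ell$ about $\zeta$. The fresh locations add nothing, and the labels add at most $I_y$. Hence

$$I(\zeta;O)\le N'q_y/\ell+I_y.$$

Let $j$ be independent and uniform on $\{1,\ldots,N'\}$. Put $\mu=\mathbb E[\chi\mid j,\zeta_{<j}]$ and $\nu=\mathbb E[\chi\mid j,\zeta_{<j},O]$. The chain rule and Pinsker's inequality yield

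$$\mathbb EP(\nu-\mu)^2\le8\,I(\zeta;O)/N'\le8\big(q_y/\ell+I_y/N'\big).$$

Let $\tau=w_2/(1+\lambda)$. At posterior probability $v$, the Bayes risk is

$$\min\{w_1v,w_2(1-v)\}=w_1v-(1+\lambda)(v-\tau)^+.$$

The prediction $E'_y=\mathbf 1_{\{\mu>\tau\}}$ attains the Bayes risk for $\mu$, while $e(y)$ is at least the Bayes risk for $\nu$. The risk $e'(y)$ of $E'_y$ therefore satisfies

$$e'(y)-e(y)\le(1+\lambda)\,\mathbb EP\big[|\nu-\mu|\mathbf 1_{\{\nu>\tau\}}\big]\le(1+\lambda)^{3/2}\big[8q_y(q_y/\ell+I_y/N')\big]^{1/2},$$

where we used $\mathbb EP\mathbf 1_{\{\nu>\tau\}}\le(1+\lambda)q_y$. Take $N'=\lceil c_\varepsilon N\rceil$ with $c_\varepsilon$ large, and take $m/k$ large. Then (4.5) and the Cauchy–Schwarz inequality give $\int(e'-e)^+\le\varepsilon$.

Let $\bar E_{y,u}=\mathbb E[E_y'\mid\theta=u]$, and define the families

$$g_1=-\int_{-\infty}^0\bar E_y\,dy,\qquad g_2=\int_0^\infty\bar E_y\,dy.$$

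We have $I(\theta;E'_y)\le N'q_y$ and $\mathbb EPE'_y\le(1+\lambda)q_y$. If $Rk\ge N'$, Lemma 4.3 gives

$$S_{Rk}(g_i)\le2(2+\lambda)\Gamma\sqrt{N'/(Rk)}\qquad(i=1,2).$$

Since $N'/k\le c_\varepsilon$, we can now fix $R=R(\varepsilon)$ so that $Rk\ge N'$ and $\beta S_{Rk}(g_i)\le\varepsilon$.

Observe that

$$h-g_1=h^++\int_{-\infty}^0(\bar E_y-\chi_y)\,dy,\qquad h-g_2=-h^-+\int_0^\infty(\chi_y-\bar E_y)\,dy.$$

In both cases the value of $\mathcal L$ on the integrand is $e'(y)$. Applying (4.2) to $g_1$ and to $g_2$, we conclude that

$$\langle h^-\rangle\le\int_{-\infty}^0e+4\varepsilon,\qquad\lambda\langle h^+\rangle\le\int_0^\infty e+4\varepsilon.$$

By (4.4), the second inequality gives $\langle h^+\rangle\le C\varepsilon$. Add the first inequality to (4.6) and use (4.4) once more. This gives $\langle h^-\rangle+H\le1+C\varepsilon$. Finally, $S_m(g)\le S_k(g)\le2\varepsilon$. □

## APPENDIX

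**A.1. Additional material.** The following inequality is due to Bousquet [8]; see also [7], Theorem 12.5.

THEOREM A.1. *Let $\mathcal H$ be a countable class with $Ph=0$, $h\le\beta$ and $Ph^2\le v$ for all $h\in\mathcal H$, and let $Z=\sup_hP_nh$. With probability at least $1-e^{-x}$,*

$$Z\le\mathbb EZ+\sqrt{2x(v+2\beta\,\mathbb EZ)/n}+\beta x/(3n).$$

We write $I(\cdot\,;\cdot)$ for mutual information, in natural units. If $\mathbb Ee^{F(x,Y)}\le1$ for each fixed $x$, the variational formula for relative entropy gives

$$\mathbb EF(X,Y)\le I(X;Y).\tag{A.1}$$

The Mecke formula ([12], Chapter 4) states that $\mathbb E\sum_{z\in\Pi}F(z,\Pi-z)=\int\mathbb EF(z,\Pi)\,d\mu(z)$ for a Poisson process $\Pi$ of intensity $\mu$ and $F\ge0$. If $Q$ is an independent Poisson process of intensity $\mu/4$, its multivariate form gives

$$\mathbb E\sum_{T\subseteq Q}F(T,\Pi+T)=\mathbb E\sum_{T\subseteq\Pi}4^{-|T|}F(T,\Pi).\tag{A.2}$$

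We also use two classical theorems. By the minimax theorem [19], $\inf$ and $\sup$ may be exchanged for a separately continuous, separately affine function on a product of two convex sets, one of which is compact. By Komlós's theorem [11], every bounded sequence in $L_1$ of a probability space has a subsequence whose Cesàro means converge almost everywhere to an integrable limit.

**A.2. Proofs.**

PROOF OF THEOREM 2.1, SECOND INEQUALITY. We may assume that $D_n=D_n(\mathcal F)$ is finite. It suffices to obtain the factor $1+C\varepsilon$ for all small $\varepsilon$. We take $c_f=Pf$ throughout.

Suppose first that $\mathcal F$ and $\mathcal X$ are finite. Put $\varphi_f=Pf-f$ and $n'=n\lceil\varepsilon^{-2}\rceil$. By Jensen's inequality, $D_j$ is nonincreasing in $j$ and $jD_j$ is nondecreasing. Hence, for a Poisson variable $\nu$ of mean $n'$ and any law of the index $\theta$,

$$W_{n'}(\varphi)\le\mathbb E[\nu D_\nu]/n'\le D_{n'}\,\mathbb E\max(\nu,n')/n'\le(1+\varepsilon)D_n.$$

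Fix $D>(1+\varepsilon)D_n$. Let $m_0=\lceil C'_\varepsilon n'\rceil$, and let $\Pi^+,\Pi^-$ be independent copies of $\Pi_{m_0}$. Consider any randomized rule that selects $\theta\in\mathcal F$ from $(\Pi^+,\Pi^-)$. Apply Proposition 4.1 to $\varphi/D$ on the support of $\theta$. Set $\tilde\varphi=D(g+h^+)$ on that support and $\tilde\varphi=\varphi$ elsewhere. Then $\tilde\varphi\ge\varphi$, and

$$\begin{aligned}\mathbb E\big[P(\tilde\varphi_\theta-\varphi_\theta)+(\Pi^+-\Pi^-)\tilde\varphi_\theta/m_0\big]&\le D\big[\langle h^-\rangle+S_{m_0}(g)+W_{m_0}(h^+)+\langle h^+\rangle\big]\\&\le(1+C\varepsilon)D.\end{aligned}$$

The left-hand side is continuous and affine in $\tilde\varphi$ and in the rule. The rules form a countable product of simplices, which is compact. By the minimax theorem, a single $\tilde\varphi\ge\varphi$ satisfies

$$\mathbb E\max_f\big[P(\tilde\varphi_f-\varphi_f)+(\Pi^+-\Pi^-)\tilde\varphi_f/m_0\big]\le(1+C\varepsilon)D.\tag{A.3}$$

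Let $V(j,s)=\mathbb E\max_f[P(\tilde\varphi_f-\varphi_f)+2sR_j\tilde\varphi_f]$. By Jensen's inequality, $V$ is nonincreasing in $j$ and nondecreasing in $s\ge0$. Since $P(\tilde\varphi_f-\varphi_f)\ge0$, we also have $V(j,s)\ge\min(s,1)V(j,1)$. The left-hand side of (A.3) equals $\mathbb EV(\nu,\nu/(2m_0))$, where $\nu$ is now Poisson with mean $2m_0$. For $m\ge4m_0$ this is at least

$$V(m,1)\,\mathbb E\big[\min(1,\nu/(2m_0))\mathbf 1_{\{\nu\le4m_0\}}\big]\ge(1-2\varepsilon)V(m,1).$$

The minorants $g_f=Pf-\tilde\varphi_f$ give the value $V(m,1)$ in the definition of $\Lambda_m$. This settles the case of finite $\mathcal F$ and $\mathcal X$.

Next let $\mathcal F$ be finite and $\mathcal X$ arbitrary. Choose simple functions $f'$ with $P|f-f'|\le\eta$. They generate a finite partition, so the previous case provides minorants $g'_f\le f'$. Then $g'_f-(f'-f)^+\le f$, and all the expectations involved change by at most $C|\mathcal F|\eta$. Let $\eta\to0$.

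Finally, let $\mathcal F_j$ be finite classes increasing to $\mathcal F$. Choose minorants $g_f^j$ on $\mathcal F_j$ whose value is at most $(1+C\varepsilon)D_n+1/j$, and put $g_f^j=f$ outside $\mathcal F_j$. The expectations $P(f-g_f^j)$ are uniformly bounded. Apply Komlós's theorem on $\mathcal X\times\mathcal F$, with a probability measure of full support on $\mathcal F$. Along a subsequence, the Cesàro means of $g_f^j$ converge almost everywhere, for every $f$, to an integrable $g_f\le f$.

The value of a system of minorants on $\mathcal F_i$ is convex in the system. It is unchanged if we subtract the centered term $2R_m(g_{f_0}-Pf_0)$ for a fixed $f_0\in\mathcal F_1$, and after this subtraction the supremum is nonnegative. Fatou's lemma, applied to $P(f-g_f)$ and then to the expectation, shows that $(g_f)$ has value at most $(1+C\varepsilon)D_n$ on each $\mathcal F_i$. Monotone convergence completes the proof. □
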